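\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Edge-disjoint long cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $k\ge 2$ and $\ell\ge 3$, let $f(k,\ell)$ be the least number with the following property: in any graph, the cycles of length at least $\ell$ through a prescribed set of vertices or edges either include $k$ edge-disjoint cycles, or can all be met by at most $f(k,\ell)$ edges.

Pontecorvi and Wollan proved a result of this kind without the length condition, and Bruhn, Heinlein and Joos proved one without the prescribed set. With both conditions, Bruhn, Joos and Schaudt proved the vertex-disjoint version, but it was not known whether $f(k,\ell)$ is finite. We show that $f(k,\ell)=O(k^4\ell^4\log k)$. Thus long cycles through prescribed vertices have the edge-Erd\H{o}s--P\'osa property.

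The same method gives the polynomial bound $O(k^2\ell^3)$ in the theorem of Heinlein and Ulmer on edge-disjoint long $A$--$B$-paths. Our main tool is a version of the merging of short cycles that Merker, and Cui and Lo, used to study gaps in the cycle spectrum of planar graphs.
\end{abstract}

\section{Introduction}

Our graphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length two. Given a set $S$ of edges of a graph $G$, an \emph{$S$-cycle} (an \emph{$S$-path}) is a cycle (a path) that contains an edge of $S$. Cycles through a prescribed set of vertices are a special case: let $S$ consist of the edges incident with these vertices. Once an integer $\ell\ge3$ is fixed, a cycle is \emph{long} if its length is at least $\ell$, and \emph{short} otherwise. For $k\ge2$, let $f(k,\ell)$ be the least integer such that, for all $G$ and $S$, either $G$ has $k$ edge-disjoint long $S$-cycles, or some set of at most $f(k,\ell)$ edges meets all long $S$-cycles of $G$. We put $f(k,\ell)=\infty$ if there is no such integer. To say that $f$ is always finite is to say that long $S$-cycles have the \emph{edge-Erd\H{o}s--P\'osa property}.

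Erd\H{o}s and P\'osa~\cite{EP} proved that every graph has $k$ vertex-disjoint cycles or $O(k\log k)$ vertices meeting all cycles. Their theorem has been extended to long cycles~\cite{BBR,MNSW} and to $S$-cycles~\cite{KKM,PW}. Bruhn, Joos and Schaudt~\cite{BJS} united the two extensions by treating long $S$-cycles. Recent work concerns far-apart packings of long cycles~\cite{CDJ} and induced packings of long $S$-cycles~\cite{AK}. In these theorems the cycles are met by vertices or by balls around vertices.

Edge versions do not follow from vertex versions, and they can be false, for instance for models of certain planar minors~\cite{BHJ2}. Pontecorvi and Wollan~\cite{PW} obtained the edge version for $S$-cycles by passing to a modified line graph. This reduction does not work for long cycles, since a long closed trail may contain only short cycles. By a direct argument, Bruhn, Heinlein and Joos~\cite{BHJ} proved the edge version for long cycles with the bound $O(k^2\log k+k\ell)$, answering a question of Birmel\'e, Bondy and Reed~\cite{BBR}. Cames van Batenburg, Joret and Ulmer~\cite{CJU} later gave the bound $O(k\ell\log(k\ell))$. Heinlein and Ulmer~\cite{HU} treated long paths. Let $g(k,\ell)$ be defined like $f(k,\ell)$, but for the $A$--$B$-paths of length at least $\ell$, where $A$ and $B$ are disjoint vertex sets. They proved that $g(k,\ell)$ is finite.

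To our knowledge, the common generalization of the two edge theorems for cycles has remained open.

\begin{problem}\label{prob}
Is $f(k,\ell)$ finite for all $k$ and $\ell$?
\end{problem}

In Section~\ref{sec:upper} we answer Problem~\ref{prob} in the affirmative. We prove that
\[
f(k,\ell)=O(k^4\ell^4\log k)\qquad\text{and}\qquad g(k,\ell)=O(k^2\ell^3)
\]
(Theorems~\ref{thm:main} and~\ref{thm:paths}). We know of no earlier bound on $g$ that is polynomial in both $k$ and $\ell$. We do not determine the order of growth of $f$. The known lower bound is $\Omega(k\ell+k\log k)$~\cite{BHJ}, and for $S=E(G)$ the upper bounds of~\cite{BHJ,CJU} are better than ours.

Our starting point is the method of Merker~\cite{Merker}, in the form given by Cui and Lo~\cite{CL}. If a plane graph has no cycle length in $[\ell,2\ell]$, then changing a cycle along a short face cannot carry its length across this gap. Consequently adjacent short faces can be merged into regions that are again short. We show that such a merging is possible without an embedding, and when the gap is known only for $S$-cycles. The merged regions contain all short $S$-cycles, so that being long becomes a matter of leaving a region. We then follow how the regions shrink as edges are set aside.

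Two further ideas are borrowed. Cycles of intermediate length are also excluded in~\cite{BHJ,CJU}. The reduction to graphs in which a single vertex meets all relevant cycles comes from~\cite{BHJ}; see also~\cite{HU}.

Section~\ref{sec:lower} contains constructions. Together with Theorem~\ref{thm:main}, they show that a lower bound on the length is essentially the only non-trivial periodic length condition that can be imposed. A set $L$ of integers is \emph{eventually periodic} if there is $m\ge1$ such that, for all large $x$, we have $x\in L$ exactly when $x+m\in L$.

\begin{proposition}\label{prop:char}
Let $L\subseteq\{3,4,\dots\}$ be eventually periodic. In graphs with parallel edges allowed, the $S$-cycles with length in $L$ have the edge-Erd\H{o}s--P\'osa property if and only if $L$ is finite or contains all large integers.
\end{proposition}

\section{Upper bound results}\label{sec:upper}

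Fix $k\ge2$, $\ell\ge3$, a graph $G$ and a set $S\subseteq E(G)$. We write $|P|$ for the length of a path or cycle $P$. For a subgraph $H$, an \emph{$H$-path} is a path with two distinct ends in $H$ that has no other vertex and no edge in $H$.

A graph is \emph{nonseparable} if it is connected, has an edge, and has no cut vertex. In such a graph any two distinct edges lie on a common cycle. It follows, by adding an edge $xy$, that any two distinct vertices $x,y$ are joined by a path through any prescribed edge. We use these facts without further mention.

A subgraph of $G$ is \emph{tame} if it is nonseparable, contains an edge of $S$, and contains no long $S$-cycle. For example, an edge of $S$ is tame, and so is a short $S$-cycle. Property~(C) below takes the place of the face-by-face changes in~\cite{CL,Merker}.

\begin{lemma}\label{lem:tame}
Every tame graph $B$ has the following properties.
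\begin{enumerate}[label=\emph{\textbf{(\Alph*)}}]
\item Any $r\ge1$ given vertices or edges of $B$ lie in a tame subgraph of $B$ with fewer than $r\ell$ edges. Any two vertices are at distance less than $\ell$ in $B$.
\item Every cycle in $B$ has length less than $2\ell$.
\item For any two $x$--$y$-paths $R,Q$ in $B$ there are $x$--$y$-paths $R=R_0,R_1,\dots,R_t=Q$ in $B$, with $t\le|Q|$, such that consecutive lengths differ by less than $2\ell$.
\item Every path in $B$ has length less than $2\ell^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $B$ has at least two edges. Fix $e\in S\cap E(B)$. Each vertex and each edge of $B$ lies on a cycle of $B$ through $e$, and such a cycle is short. The union of $r$ such cycles is tame, and every vertex is at distance less than $\ell/2$ from a fixed end of $e$. This proves~(A).

Let $C$ be a cycle of $B$ that avoids $e$. A cycle through $e$ and an edge of $C$ contains a $C$-path through $e$. This path and the longer arc of $C$ between its ends form an $S$-cycle of length greater than $|C|/2$. Hence $|C|<2\ell$, which proves~(B).

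For~(C), suppose that $R_i\ne Q$, and let $w$ be the last vertex of their longest common initial segment. Let $w'$ be the first vertex of $Q$ after $w$ that lies on $R_i$. It comes after $w$ on $R_i$, and the $w$--$w'$-subpaths of $Q$ and $R_i$ form a cycle. Obtain $R_{i+1}$ from $R_i$ by replacing its subpath with that of $Q$. By~(B) the length changes by less than $2\ell$. The common initial segment becomes longer, so there are at most $|Q|$ steps.

Finally, apply~(C) to a path $R$ and a shortest path $Q$ with the same ends. This gives $|R|\le 2\ell|Q|<2\ell^2$.
\end{proof}

We say that $G$ \emph{has the gap} if no $S$-cycle of $G$ has its length in $[\ell,8\ell]$. This property passes to subgraphs of $G$ and to subsets of $S$. A \emph{cluster} of $G$ is a maximal tame subgraph. The next lemma is our version of the merging of short faces.

\begin{lemma}\label{lem:cluster}
Suppose that $G$ has the gap. Then two distinct clusters have at most one vertex in common. Each edge of $S$ lies in exactly one cluster, and an $S$-cycle is short if and only if it is contained in a cluster.
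\end{lemma}
\begin{proof}
We first show that, for a cluster $B$, there is no $B$-path $P$ with $|P|<3\ell$. Suppose there is one, with ends $x,y$. The graph $B\cup P$ is nonseparable, so by maximality it contains a long $S$-cycle. This cycle is $P\cup R$ for an $x$--$y$-path $R$ in $B$, and the gap gives $|R|>5\ell$. Apply Lemma~\ref{lem:tame}(C) to $R$ and a shortest $x$--$y$-path in $B$. The last path $R'$ in the sequence with $|R'|\ge2\ell$ satisfies $|R'|<4\ell$. Thus $C:=P\cup R'$ is a cycle with $2\ell<|C|<7\ell$. By the gap, $C$ has no edge of $S$.

Choose $e\in S\cap E(B)$. A cycle of $B$ through $e$ and an edge of $R'$ is short, and it contains a $C$-path through $e$. Adding the longer arc of $C$ to this path, we obtain an $S$-cycle of length between $\ell$ and $8\ell$, a contradiction.

Now suppose that distinct clusters $B,B'$ share two vertices $x,y$. Let $h$ be an edge of $B'$ that is not in $B$. By Lemma~\ref{lem:tame}(A), $B'$ has an $x$--$y$-path through $h$ of length less than $3\ell$. It contains a $B$-path, which we have just excluded. The remaining statements follow, because every tame subgraph is contained in a cluster.
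\end{proof}

The following lemma is the main step. It deals with the edges of $S$ whose clusters contain a given vertex.

\begin{lemma}\label{lem:vertex}
Suppose that $G$ has the gap and has no $k$ edge-disjoint long $S$-cycles. For every vertex $z$ there is a set $D$ of at most $90k^2\ell^3$ edges such that the following holds in $G-D$: if an edge of $S$ is incident with $z$ or lies on a short cycle through $z$, then it lies on no long cycle.
\end{lemma}
\begin{proof}
For a spanning subgraph $H$ of $G$, let $Z(H)$ be the union of $z$ and all clusters of $H$ that contain $z$. By Lemma~\ref{lem:cluster}, any two of these clusters meet only in $z$. So each cycle of $Z(H)$, and each path of $Z(H)$ that avoids $z$, lies in one cluster. Note also that $H'\subseteq H$ implies $Z(H')\subseteq Z(H)$.

An \emph{ear} of $H$ is a $Z(H)$-path in $H$. A path is \emph{foreign} if it has an edge outside $Z(G)$. An \emph{anchor} of a vertex $u\ne z$ is a tame subgraph with fewer than $2\ell$ edges that contains $u$ and $z$. The anchor of $z$ is the one-vertex graph $z$. By Lemma~\ref{lem:tame}(A), every vertex of $Z(H)$ has an anchor in $H$. Every anchor in $H$ is contained in $Z(H)$.

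\begin{claim}
Let $P$ be a path in $H$ with ends $u,v\in V(Z(H))$ and with an edge outside $Z(H)$. Let $Y_u,Y_v$ be anchors of $u,v$ in $H$. Then $P\cup Y_u\cup Y_v$ contains a long $S$-cycle, and $P$ is foreign.
\end{claim}

To see this, take a $(Y_u\cup Y_v)$-path $P'\subseteq P$ with an edge outside $Z(H)$. Let its ends be $x\ne z$ and $y$, where by symmetry $x\in Y_u$. If $y\notin Y_u$, extend $P'$ from $y$ along a $y$--$z$-path in the connected graph $Y_v-x$, stopping at the first vertex in $Y_u$. In either case we obtain a $Y_u$-path that contains $P'$. Close it to a cycle by a path in $Y_u$ through an edge $e\in S$. The cluster of $H$ that contains $e$ lies in $Z(H)$, while the cycle does not. By Lemma~\ref{lem:cluster} the cycle is long. It is therefore not contained in $Z(G)$, and so $P$ is foreign. This proves the claim.

In particular every ear is foreign. Taking $H=G$, we also see that a foreign path, together with any anchors of its two ends, contains a long $S$-cycle.

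\smallskip
\emph{Construction of $D$.} Start with $H:=G$ and $U:=\emptyset$, and perform the following steps for as long as one of them applies.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item If $H$ has an ear with an end $u\notin U\cup\{z\}$, add $u$ to $U$. Choose anchors in $H$ of both ends of this ear, and delete their edges from $H$.
\item Otherwise, if $H$ has $k$ edge-disjoint ears $P_1,\dots,P_k$, consider them in turn. If both ends of $P_j$ lie in $Z(H)$ for the current graph $H$, choose anchors of them in $H$, delete their edges, and go on to $P_{j+1}$. If not, end the step.
\end{enumerate}
We only ever delete edges of the current graph $Z(H)$, and $Z(H)$ only shrinks. Hence a path that is an ear at some moment contains no edge deleted at any earlier or later moment.

A step~(II) cannot get through all of $P_1,\dots,P_k$, since these foreign paths and their anchors would give $k$ edge-disjoint long $S$-cycles. So during the step an end of some $P_j$ leaves $Z(H)$, never to return. This end is not $z$, and it is in $U$ because~(I) did not apply. Thus the procedure stops. If $m$ is the final size of $U$, then there are $m$ steps~(I) and at most $m$ steps~(II), and they delete at most $4\ell m+4\ell(k-1)m=4k\ell m$ edges.

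In the final graph $H$, every ear has an end in $U$, and there are no $k$ edge-disjoint ears. For each $u\in U\cap V(Z(H))$, apply Menger's theorem in $H-E(Z(H))$ to $u$ and $V(Z(H))\setminus\{u\}$. It gives fewer than $k$ edges that meet all ears with end $u$. Let $D$ consist of these edges and all deleted edges. Then $|D|\le5k\ell m$.

Suppose that, in $G-D$, an edge $e\in S$ is incident with $z$ or lies on a short cycle through $z$. Then $e$ lies in $Z(H)$. A long cycle of $G-D$ through $e$ would have two vertices in $Z(H)$ without being contained in $Z(H)$. It would thus contain an ear of $H$, contrary to the choice of $D$. It remains to prove that $m<18k\ell^2$.

\smallskip
\emph{Many foreign segments.} For $1\le i\le m$, let $H_i$ be the graph at the beginning of the $i$-th step~(I). Let $E_i$ be the ear chosen in this step, $u_i$ the end added to $U$, and $v_i$ the other end. Let $e_i=u_iq_i$ be the first edge of $E_i$. All these ears lie in every $H_i$. Since $u_j\in Z(H_i)$ for $j\ge i$, and $e_i$ is not in $Z(H_i)$, the claim gives:
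\begin{equation}\label{eq:foreign}
\text{if $i<j$, then every $u_i$--$u_j$-path in $E_1\cup\dots\cup E_m$ that contains $e_i$ is foreign.}
\end{equation}
Let $R_i$ be the subpath of $E_i$ from $u_i$ to the first later vertex $t_i$ in $U\cup\{v_i\}$, and put $R_i^-:=R_i-u_i$. No internal vertex of $E_i$ is in $Z(H_i)$. So either $R_i=E_i$, or $t_i=u_h$ for some $h<i$.

Let $J$ be the set of indices $i$ for which $R_i$ is foreign. If $i\notin J$, then $R_i\subseteq Z(G)$ and $R_i\ne E_i$. Hence $t_i=u_{p(i)}$ for some $p(i)<i$, and $R_i$ avoids $z$.

If $i<j$ are both outside $J$, then $R_i^-$ and $R_j^-$ are disjoint. Otherwise, follow $R_i$ from $u_i$ to the first vertex $w$ of $R_i^-$ that lies in $R_j^-$, and then follow $R_j$ from $w$ back to $u_j$. This is a path: $R_i$ avoids $u_j$, and $R_j$ can contain $u_i$ only as its last vertex, while $w\ne u_i$. The path contains $e_i$ and lies in $Z(G)$, contradicting~\eqref{eq:foreign}.

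In particular $p$ is injective. So $\{1,\dots,m\}$ splits into $|J|$ increasing sequences $i_1,\dots,i_r$ with $i_1\in J$, and with $i_s\notin J$ and $p(i_s)=i_{s-1}$ for $s\ge2$. If $r\ge2$, the concatenation of $R_{i_r},\dots,R_{i_2}$ is a path of length at least $r-1$ in $Z(G)-z$. It lies in one cluster, so $r\le2\ell^2$ by Lemma~\ref{lem:tame}(D). We conclude that
\begin{equation}\label{eq:m}
m\le2\ell^2|J|.
\end{equation}

\emph{Pairing the foreign segments.} Draw an arc from $i\in J$ to $h\in J$ whenever $t_i=u_h$. This digraph has no loops and has out-degrees at most one, so its underlying graph is $3$-colorable. Choose an independent set $I\subseteq J$ with $|I|\ge|J|/3$, and let $\Gamma$ be the union of the paths $R_i^-$ with $i\in I$. Then $\Gamma$ contains no vertex $u_i$ with $i\in I$. Hence the edges $e_i$ with $i\in I$ are distinct and are not in $\Gamma$. Consider a component of $\Gamma$, and suppose it contains $R_i^-$ for exactly $s$ indices $i\in I$.

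If $s\ge2$, take $2\lfloor s/2\rfloor$ of these indices. Split them into pairs $\{i,j\}$ and choose a $q_i$--$q_j$-path in the component for each pair, allowing trivial paths, so that the total length is minimum. The paths are edge-disjoint, since two paths with a common edge could be replaced by shorter ones for another pairing. Adding $e_i$ and $e_j$ gives a $u_i$--$u_j$-path, which is foreign by~\eqref{eq:foreign}. We combine it with the anchors of $u_i$ and $u_j$ chosen in the $i$-th and $j$-th steps~(I).

If $s=1$, with index $i$, we use the foreign path $R_i$. If $t_i=v_i$, we combine it with the two anchors of the $i$-th step~(I). Otherwise $t_i=u_h$ with $h\notin I$, and we combine it with the anchors of $u_i$ and $u_h$ from the $i$-th and $h$-th steps~(I). The vertex $t_i$ lies in only one component of $\Gamma$, so the $h$-th step is not used again.

Each of these combinations contains a long $S$-cycle. The paths are pairwise edge-disjoint and contain no edge of a chosen anchor. Anchors from different steps are edge-disjoint, and each step serves at most one path. So the cycles are edge-disjoint. A component with $s$ indices yields at least $s/3$ of them, and therefore $k>|I|/3\ge|J|/9$. By~\eqref{eq:m} we have $m<18k\ell^2$, as required.
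\end{proof}

Next we deal with graphs in which all long $S$-cycles pass through the same two vertices. This needs a lemma on paths.

\begin{lemma}\label{lem:chain}
Let $H$ be a graph without long $S$-cycles, let $z,w$ be distinct vertices of $H$, and let $s\ge1$. Then either $H$ has $s$ edge-disjoint $S$-paths from $z$ to $w$, or at most $3\ell s$ edges meet all such paths.
\end{lemma}
\begin{proof}
Put $H_0:=H$. Suppose that $i\le s$ and that $H_{i-1}$ has an $S$-path from $z$ to $w$. Let $B_i$ be a block of $H_{i-1}$ that contains an edge of $S$ on this path. There are distinct vertices $a_i,b_i$ such that every $z$--$w$-path of $H_{i-1}$ meets $B_i$ in an $a_i$--$b_i$-path. As $B_i$ is tame, Lemma~\ref{lem:tame}(A) gives an $S$-path $Q_i\subseteq B_i$ from $a_i$ to $b_i$ with $|Q_i|<2\ell$. Put $H_i:=H_{i-1}-E(Q_i)$.

If the process stops before $H_s$ is defined, the deleted edges meet all $S$-paths from $z$ to $w$. If $H_s$ has edge-disjoint $z$--$w$-paths $P_1,\dots,P_s$, then replacing $P_i\cap B_i$ with $Q_i$ gives $s$ edge-disjoint $S$-paths. In the remaining case, add to the deleted edges a set of fewer than $s$ edges that separates $z$ from $w$ in $H_s$.
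\end{proof}

Call a vertex $z$ \emph{remote} if no edge of $S$ is incident with $z$ and every $S$-cycle through $z$ is long. A remote vertex stays remote when we delete edges or shrink $S$.

\begin{lemma}\label{lem:two}
Suppose that $G$ has no $k$ edge-disjoint long $S$-cycles, and that $z,w$ are distinct remote vertices that lie on every long $S$-cycle. Then at most $12k\ell$ edges meet all long $S$-cycles.
\end{lemma}
\begin{proof}
A \emph{piece} is an edge between $z$ and $w$, or a component of $G-\{z,w\}$ together with $z$, $w$ and all edges joining it to them. Every $z$--$w$-path lies in one piece.

No piece contains a long $S$-cycle $C$. Indeed, both $z$--$w$-arcs of $C$ would have internal vertices, and some $C$-path $R$ avoiding $z$ and $w$ would join the two arcs. Each edge of $C$ then lies on a cycle of $C\cup R$ that contains exactly one of $z,w$. Applied to an edge of $S$, this gives an $S$-cycle through a remote vertex. It is long but misses $z$ or $w$, a contradiction.

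So the long $S$-cycles are exactly the unions of two $z$--$w$-paths from different pieces of which at least one is an $S$-path. Let $s_j$ be the maximum number of edge-disjoint $S$-paths from $z$ to $w$ in the $j$-th piece. These $S$-paths can all be met by at most $6\ell s_j$ edges. This is trivial if $s_j=0$, and otherwise it follows from Lemma~\ref{lem:chain} with $s=s_j+1$. Thus we are done if $\sum_j s_j<2k$.

Assume that $\sum_j s_j\ge2k$. If $s_j\le k$ for all $j$, list $2k$ edge-disjoint $S$-paths piece by piece, and unite the $i$-th with the $(i+k)$-th for $1\le i\le k$. This gives $k$ edge-disjoint long $S$-cycles, which is impossible. So $s_j>k$ for some $j$. Then the union of the other pieces has no $k$ edge-disjoint $z$--$w$-paths. Fewer than $k$ edges separate $z$ from $w$ in this union, and they meet every long $S$-cycle.
\end{proof}

We also need two known results on vertex-disjoint packings.

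\begin{theorem}[Bruhn, Joos and Schaudt~\cite{BJS}]\label{thm:BJS}
Either $G$ has $k$ vertex-disjoint long $S$-cycles, or $O(\ell k\log k)$ vertices meet all long $S$-cycles.
\end{theorem}

The theorem is stated in~\cite{BJS} for a prescribed set of vertices. To obtain the form above, subdivide each edge once, prescribe the new vertices on the edges of $S$, and replace $\ell$ by $2\ell$. A new vertex in the resulting hitting set can be replaced by an end of its edge.

\begin{theorem}[Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour~\cite{CGG}]\label{thm:CGG}
For every $A\subseteq V(G)$, either $G$ has $k$ vertex-disjoint $A$-paths that each contain an edge of $S$, or at most $2k-2$ vertices meet all such paths.
\end{theorem}

This is their theorem on non-zero $A$-paths in group-labelled graphs, applied with the edges of $S$ labelled by distinct basis vectors of $\mathbb Z_2^S$ and all other edges labelled by $0$. See also~\cite{KKM}.

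\begin{theorem}\label{thm:main}
For all $k\ge2$ and $\ell\ge3$ we have $f(k,\ell)=O(k^4\ell^4\log k)$, with an absolute implied constant.
\end{theorem}
\begin{proof}
Suppose that $G$ has no $k$ edge-disjoint long $S$-cycles. We delete edges until no long $S$-cycle is left, and we keep the name $G$ for the current graph.

First delete the edges of a maximal family of edge-disjoint $S$-cycles with lengths in $[\ell,8\ell]$. This costs fewer than $8k\ell$ edges, and from now on $G$ has the gap. By Theorem~\ref{thm:BJS}, there are vertices $z_1,\dots,z_p$ that meet all long $S$-cycles, where $p=O(\ell k\log k)$.

Any vertex can be made remote at the cost of $90k^2\ell^3$ edges. To do so, delete the set given by Lemma~\ref{lem:vertex}, and then remove from $S$ every edge that lies on no long cycle. The second operation does not change the family of long $S$-cycles. We make $z_1,\dots,z_p$ remote in this way.

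For each $i$, split $z_i$ into vertices of degree one, one for each incident edge, and let $A$ be the set of these vertices. The $A$-paths that contain an edge of $S$ correspond to the $S$-cycles through $z_i$, all of which are long. So no $k$ of these paths are vertex-disjoint. Apply Theorem~\ref{thm:CGG}, and replace each vertex of $A$ in the resulting set by its neighbor. We obtain at most $2k-2$ vertices $w_{i,1},w_{i,2},\dots$ of $G-z_i$ that meet all $S$-cycles through $z_i$. Make all vertices $w_{i,j}$ remote as well.

Give each remaining long $S$-cycle $C$ the label $(i,j)$, where $i$ is largest with $z_i\in C$, and $j$ is then largest with $w_{i,j}\in C$. We treat the labels in lexicographic order. Suppose that all cycles with labels before $(i,j)$ have been destroyed. Let $G'$ be the subgraph of the current graph obtained by omitting all edges incident with some $z_{i'}$ with $i'>i$, or with some $w_{i,j'}$ with $j'>j$. The long $S$-cycles of $G'$ are exactly the surviving cycles with label $(i,j)$. They all contain the remote vertices $z_i$ and $w_{i,j}$. By Lemma~\ref{lem:two}, applied to $G'$, we can destroy them by deleting at most $12k\ell$ edges.

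At the end there is no long $S$-cycle, and the number of deleted edges is at most
\[
8k\ell+p(2k-1)\cdot90k^2\ell^3+p(2k-2)\cdot12k\ell=O(k^4\ell^4\log k).\qedhere
\]
\end{proof}

For paths, a single application of Lemma~\ref{lem:vertex} is enough. As usual, an $A$--$B$-path has one end in $A$, one end in $B$, and no other vertex in $A\cup B$.

\begin{theorem}\label{thm:paths}
For all $k\ge2$ and $\ell\ge1$ we have $g(k,\ell)\le8k(\ell+2)+90k^2(\ell+2)^3$.
\end{theorem}
\begin{proof}
Let $N$ be the stated bound, and suppose that $G$ has no $k$ edge-disjoint $A$--$B$-paths of length at least $\ell$. Identify $A$ to a vertex $a$ and $B$ to a vertex $b$, discarding loops. Add a vertex $z$, join it to each of $a,b$ by $N+1$ parallel edges, and let $S$ be the set of edges between $z$ and $a$. We use $\ell+2$ as the threshold for long cycles. A long $S$-cycle then consists of an edge $za$, an $a$--$b$-path of length at least $\ell$ that avoids $z$, and an edge $bz$. So no $k$ such cycles are edge-disjoint.

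Delete fewer than $8k(\ell+2)$ edges to create the gap, and apply Lemma~\ref{lem:vertex} to $z$. Since all edges of $S$ are incident with $z$, no long $S$-cycle remains. At most $N$ edges have been deleted, so an edge $za$ and an edge $zb$ survive. Hence the deleted edges of $G$ meet all $A$--$B$-paths of length at least $\ell$.
\end{proof}

\section{Lower bound results}\label{sec:lower}

Bruhn, Heinlein and Joos~\cite{BHJ} showed that $\Omega(k\ell+k\log k)$ edges can be necessary when $S=E(G)$. A variant of their construction applies to paths and shows that $g$, too, is at least linear in $k\ell$. Let $\ell\ge6$ and $t:=\lfloor(2\ell-1)/3\rfloor$. Take vertices $x_0,\dots,x_t$, and join each $x_{i-1}$ to $x_i$ by $t$ parallel edges and by one path of length two, called a detour. An $x_0$--$x_t$-path has length at least $\ell$ exactly when it uses at least $\ell-t$ detours. As $\ell-t>t/2$, no two such paths are edge-disjoint. If at most $2t-\ell$ edges are deleted, then each class of parallel edges retains an edge and at least $\ell-t$ detours survive, so such a path remains. Taking $k-1$ disjoint copies, we get
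\[
g(k,\ell)\ge(k-1)(2t-\ell+1)\ge(k-1)(\ell/3-1).
\]

We turn to Proposition~\ref{prop:char}. Its negative part adapts the familiar wall constructions for cycles with modularity constraints; see Thomassen~\cite{Thomassen}.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
If $L$ is finite, the edges of a maximal family of edge-disjoint $S$-cycles with lengths in $L$ meet all such cycles. If $L$ contains all integers from $\ell\ge3$ on, first treat the finitely many lengths in $L$ below $\ell$ in this way, and then apply Theorem~\ref{thm:main}.

Suppose that neither case holds. Then there are $m\ge1$ and $r\ge3$ such that $r+cm\notin L$ and $r+1+cm\in L$ for all integers $c\ge0$. For $n\ge1$, take the vertices $(i,j)$ with $0\le i\le n$ and $0\le j<4n$. Join $(i,j)$ to $(i,j+1)$, and join $(i,j)$ to $(i+1,j)$ when $i+j$ is even. Add a vertex $a$ adjacent to all $(i,0)$ with $i\ge1$, and a vertex $b$ adjacent to all $(i,4n-1)$ with $i\ge1$. Call the edges $(0,4s)(0,4s+1)$ with $0\le s<n$ \emph{special}. Draw this graph in the plane with row $0$ on top, $a$ on the left and $b$ on the right.

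No two edge-disjoint $a$--$b$-paths both contain special edges. Indeed, all vertices other than $a,b$ have degree at most three, so two such paths would form a cycle. In the outer face we can draw an arc from $a$ to $b$ below the graph, and a disjoint arc between the two special edges above it. These arcs would lie on the same side of the cycle and have alternating ends, which is impossible.

On the other hand, any set of fewer than $n$ edges misses some row $i\ge1$ together with its edges to $a$ and $b$. It also misses the subgraph induced by some four columns $4s,\dots,4s+3$. Start at $a$ and follow row $i$. Climb to $(0,4s)$ within columns $4s$ and $4s+1$, move to $(0,4s+2)$, descend to row $i$ within columns $4s+2$ and $4s+3$, and continue to $b$. This $a$--$b$-path uses exactly one special edge.

Now replace each edge at $a$ by a path of length $r-2$, each special edge by a path of length $m+1$, and each other edge by a path of length $m$. Add a vertex $z$ joined to each of $a,b$ by $n$ parallel edges, and let $S$ be the set of edges at $z$. An $S$-cycle either has length two or arises from an $a$--$b$-path. If this path uses $d$ special edges, then the cycle has length $r+d+cm$ for some $c\ge0$. This length is not in $L$ when $d=0$, and it is in $L$ when $d=1$. Hence no two $S$-cycles with lengths in $L$ are edge-disjoint, while at least $n$ edges are needed to meet all of them. As $n$ is arbitrary, the edge-Erd\H{o}s--P\'osa property fails.
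\end{proof}

\end{document}
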